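\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ff}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\PP}{{\mathcal P}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\title{Saturated and semisaturated families of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os and Kleitman conjectured in 1974 that a maximal family with no $s$ pairwise disjoint sets omits at most a $2^{-(s-1)}$ fraction of all subsets. The best known dimension-free bound, $1/s$, follows from one consequence of maximality: every omitted set completes an $s$-matching. We show that this property does not imply the conjectured bound for any $s\ge31$, and that it allows an omitted fraction of $0.518^s$ for large $s$. For $s=3$, in contrast, we prove that it leads to the same supremum as maximality. For general $s$ we identify the additional condition that is needed, and show that the conjecture is equivalent to a single weighted inequality in which no matching number is bounded. The conjecture itself remains open.
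\end{abstract}

\section{Introduction}
Put $[n]:=\{1,\ldots,n\}$. For a family $\ff\subset2^{[n]}$, let $\mu(\ff):=|\ff|/2^n$ be its \textit{density}. An \textit{$s$-matching} is a collection of $s$ pairwise disjoint sets, and $\nu(\ff)$ is the largest size of a matching in $\ff$. We regard $\emptyset$ as disjoint from itself, so $\nu(\ff)<s$ implies $\emptyset\notin\ff$.

The largest size of a family with $\nu(\ff)<s$ was found by Kleitman \cite{Kl} for $n\equiv0,-1\pmod s$. The case $n\equiv-2\pmod s$ was completed by Frankl and Kupavskii \cite{FK}. Chi, Kupavskii, Sokolov and Wang \cite{CKSW} recently solved the problem whenever $s$ is large in terms of $n/s$, and its uniform version is now settled for all large $n$ \cite{IKK,Ling}.

Much less is known about how small a maximal family can be. Call $\ff$ \textit{$s$-saturated} if $\nu(\ff)<s$ and adding any new set creates an $s$-matching. We always assume that $n\ge s-1$.

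\vskip0.3cm
\noindent{\bf The Erd\H os--Kleitman Conjecture} (\cite{EK}) Every $s$-saturated family $\ff$ satisfies
$$\mu(\ff)\ge1-2^{-(s-1)}.$$

Equality holds for the family of all sets that meet $[s-1]$. Buci\'c, Letzter, Sudakov and Tran \cite{BLST} proved that $\mu(\ff)\ge1-1/s$, and Ge, Wang and Xu \cite{GWX} refined this using the Kahn--Kalai--Linial theorem. As far as we know, no improvement independent of $n$ is known for any $s\ge3$.

Call an up-set $\ff$ with $\emptyset\notin\ff$ \textit{$s$-semisaturated} if the complement of each set $B\notin\ff$ contains an $(s-1)$-matching from $\ff$. Here $\nu(\ff)$ is unrestricted. Saturated families are semisaturated, and the bound $1-1/s$ holds in this larger class (see Section~2). For cliques in graphs, the corresponding relaxation does not change the minimum number of edges \cite{B}. It is therefore natural to try to prove the conjecture for semisaturated families. Our first result shows that this is impossible.

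Throughout, $r:=s-1$. Let $\sigma_r$ be the supremum of $1-\mu(\ff)$ over all $n\ge r$ and all $(r+1)$-saturated families $\ff\subset2^{[n]}$. Define $\sigma_r^*$ in the same way for semisaturated families. Then
$$2^{-r}\le\sigma_r\le\sigma_r^*\le\frac1{r+1},$$
and the conjecture states that $\sigma_r=2^{-r}$.

\begin{thm}\label{thm1}
We have $\sigma_r^*>2^{-r}$ for every $r\ge30$. Moreover,
$$\lim_{r\to\infty}(\sigma_r^*)^{1/r}\ge\frac{5+\sqrt{793}}{64}=0.5181\ldots$$
\end{thm}

Any proof of the conjecture must thus use the condition $\nu(\ff)<s$. Our second result says how much of this condition matters.

A \textit{system} on $[n]$ is a family $\G\subset2^{[n]}$ together with a choice, for each $A\in\G$, of a matching $M(A)$ of non-empty subsets of $A$. The matching may be empty, and it need not cover $A$. The system is \textit{$r$-uniform} if $|M(A)|=r$ for all $A\in\G$. It is \textit{admissible} if, for all $A,A'\in\G$ and all $K\subset M(A')$,
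\begin{equation}\label{adm}
([n]\setminus A')\cup\bigcup_{e\in K}e\quad\text{contains at most $|K|$ members of $M(A)$.}
\end{equation}
The case $K=\emptyset$ of \eqref{adm} corresponds to semisaturation.

\begin{thm}\label{thm2}
For every $r\ge1$, the number $\sigma_r$ is the supremum of $\mu(\G)$ over all admissible $r$-uniform systems.
\end{thm}

Admissibility is much weaker than a bound on the matching number. For example, split $[n]$ into $N$ blocks. Let $\G$ consist of the sets that meet every block, and let $M(A)$ consist of the blocks contained in $A$. This system is admissible, and so is its subsystem defined by $|M(A)|=r$. Yet, if the blocks have size at least two, the matchings of this subsystem together use $N$ disjoint sets, where $N$ is arbitrarily large.

\begin{cor}\label{cor}
{\rm(i)} We have $\sigma_2=\sigma_2^*$.

{\rm(ii)} Let $x>1$. Then $\sigma_r\le x^{-r}$ for all $r$ if and only if every admissible system on $[n]$, for every $n$, satisfies
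\begin{equation}\label{kraft}
\sum_{A\in\G}x^{|M(A)|}\le2^n.
\end{equation}
In particular, the Erd\H os--Kleitman Conjecture is equivalent to \eqref{kraft} for $x=2$.
\end{cor}

The block system above gives equality in \eqref{kraft} for $x=2$. A single admissible system that violates this inequality would disprove the conjecture, whatever the sizes of its matchings.

By part (i), semisaturation is the right hypothesis in the first open case $s=3$. Even there, the conjectured bound does not extend to two families.

\begin{thm}\label{thm3}
There are up-sets $\ff_1,\ff_2\subset2^{[n]}$, each omitting more than a $0.252$ fraction of all sets, such that the complement of every set omitted by one family contains two disjoint members of the other.
\end{thm}

We stress that these results neither settle the conjecture nor improve the bound $1/s$. They rule out two natural strengthenings of the conjecture and give an exact reformulation.

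The proof of Theorem~\ref{thm2} enlarges the ground set twice. The first enlargement lets every majority of the $r$ members of $M(A)$ act as if it contained all uncovered elements of $A$. It is a variant of the random monotone function of Talagrand \cite{T2}. The second prevents members of three different matchings from being disjoint. Both cost an arbitrarily small amount of density. We pass from matchings of varying size to matchings of one size by taking powers, as in the usual proof of the Kraft--McMillan inequality.

\section{Preliminaries}
We write $A^c$ for the complement of $A$ in the ground set.

Let $\ff$ be $(r+1)$-saturated, and let $B\notin\ff$ be non-empty. Then $B^c$ contains an $r$-matching from $\ff$, so no subset of $B$ belongs to $\ff$. Thus $\ff$ is an up-set. The set $[n]=\emptyset^c$ also contains an $r$-matching from $\ff$: either some non-empty set is omitted, or $\ff$ contains all $n\ge r$ singletons. Hence $\ff$ is $(r+1)$-semisaturated.

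For a non-empty up-set $\G$, put
$$\G^\perp:=\{B: B\cap A\ne\emptyset\text{ for all }A\in\G\}=\{B:B^c\notin\G\}.$$
This is an up-set that does not contain $\emptyset$, and it omits a $\mu(\G)$ fraction of all sets. The next claim is immediate from the definitions.

\begin{cla}\label{dual}
If every member of a non-empty up-set $\G$ contains an $r$-matching from $\G^\perp$, then $\G^\perp$ is $(r+1)$-semisaturated. In particular, $\sigma_r^*\ge\mu(\G)$.
\end{cla}

Let $\ff_1$ be $(a+1)$-semisaturated and $\ff_2$ be $(b+1)$-semisaturated, on disjoint ground sets $V_1$ and $V_2$. The sets $B$ with $B\cap V_1\in\ff_1$ or $B\cap V_2\in\ff_2$ form an $(a+b+1)$-semisaturated family. Therefore,
\begin{equation}\label{super}
\sigma^*_{a+b}\ge\sigma^*_a\sigma^*_b.
\end{equation}

For completeness, we check that the bound of \cite{BLST} holds for every $(r+1)$-semisaturated family $\ff$. For up-sets $\mathcal A,\mathcal B$, let $\mathcal A\square\mathcal B$ be the family of disjoint unions of a member of $\mathcal A$ and a member of $\mathcal B$. An inequality of Talagrand \cite{T1} states that
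$$|\mathcal A\square\mathcal B|\le|\{A\in\mathcal A:A^c\in\mathcal B\}|.$$
Put $\delta:=1-\mu(\ff)$, and let $\mathcal K_j$ consist of the sets that contain a $j$-matching from $\ff$. For $j\le r$, the family $\mathcal K_j$ contains every $A$ with $A^c\notin\ff$. Since $\mathcal K_{j+1}=\mathcal K_j\square\ff$, we get $\mu(\mathcal K_{j+1})\le\mu(\mathcal K_j)-\delta$. Consequently, $\delta\le\mu(\mathcal K_r)\le1-r\delta$.

\section{Proofs of Theorems \ref{thm1} and \ref{thm3}}

\subsection{Proof of Theorem \ref{thm1}}
A pentagon has $11$ vertex covers. Six of them have at least four vertices and contain two disjoint edges. The other five have three vertices and contain one edge.

Let $\Gamma$ be the disjoint union of $N$ pentagons, so that $n=5N$. For $r\le2N$, let $\G_r$ be the family of vertex covers of $\Gamma$ that contain $r$ disjoint edges. This is a non-empty up-set, and every edge of $\Gamma$ lies in $\G_r^\perp$. Exactly ${N\choose i}6^i5^{N-i}$ vertex covers induce a graph with matching number $N+i$. By Claim~\ref{dual},
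\begin{equation}\label{pent}
\sigma^*_{N+j}\ge32^{-N}\sum_{i=j}^N{N\choose i}6^i5^{N-i}\qquad\text{for }0\le j\le N.
\end{equation}

Take $N=18$ and $j=12$. The terms of the sum with $i=12,13,14,15$ exceed
$$6.31\cdot10^{17},\qquad3.49\cdot10^{17},\qquad1.49\cdot10^{17},\qquad0.47\cdot10^{17},$$
respectively. Their total exceeds $1.17\cdot10^{18}>2^{60}$. As $32^{18}=2^{90}$, we obtain $\sigma_{30}^*>2^{-30}$. Together with \eqref{super} and $\sigma_1^*\ge1/2$, this gives $\sigma_r^*>2^{-r}$ for all $r\ge30$.

Next, put $c:=(5+\sqrt{793})/64$, so that $6c^{-2}+5c^{-1}=32$. By the binomial theorem,
$$32^{-N}\sum_{i=0}^N{N\choose i}6^i5^{N-i}c^{-(N+i)}=1.$$
Considering the largest term and using \eqref{pent}, we find for each $N$ some $r\in[N,2N]$ with $\sigma_r^*\ge c^r/(N+1)$. The limit of $(\sigma_r^*)^{1/r}$ exists by \eqref{super} and Fekete's lemma, and so it is at least $c$. \qed

\subsection{Proof of Theorem \ref{thm3}}
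Let $b$ be large and put $k:=\lfloor\frac{10}9\cdot2^b\rfloor$. The ground set consists of three disjoint \textit{groups}, each of which is a disjoint union of $k$ \textit{blocks} of size $b$. We say that $A$ \textit{pierces} a group if it meets all blocks of that group. Define two up-sets:
\begin{itemize}
\item $\G_1$ consists of the sets that pierce at least two groups;
\item $\G_2$ consists of the sets that contain a block from every group, and at least two blocks from some group.
\end{itemize}
Put $\ff_i:=\G_i^\perp$. The complements of the sets omitted by $\ff_i$ are exactly the members of $\G_i$.

A set that pierces a group meets every member of $\G_2$. Hence each $A\in\G_1$ contains two disjoint members of $\ff_2$, namely, its intersections with two groups that it pierces.

A union of two blocks from different groups meets every member of $\G_1$, since such a member pierces at least one of these two groups. Each $A\in\G_2$ contains distinct blocks $Q,Q'$ from one group, and blocks $R,R'$ from the two other groups, one from each. Then $Q\cup R$ and $Q'\cup R'$ are disjoint members of $\ff_1$.

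It remains to compute the densities. Fix a group and take a uniformly random set. The number of blocks that it misses is binomial with parameters $k$ and $2^{-b}$, and so is the number of blocks that it contains. As $b\to\infty$, this distribution tends to the Poisson distribution with mean $10/9$. Writing $a:=e^{-10/9}=0.32919\ldots$, we get
$$\mu(\G_1)\to3a^2-2a^3=0.2537\ldots,\qquad\mu(\G_2)\to(1-a)^3-\Big(\frac{10a}9\Big)^3=0.2529\ldots$$
Both densities exceed $0.252$ for large $b$. \qed

\section{Proof of Theorem \ref{thm2}}
Let $\ff$ be $(r+1)$-saturated. Put $\G:=\{A:A^c\notin\ff\}$, and choose an $r$-matching $M(A)\subset\ff$ inside each $A\in\G$. If the set in \eqref{adm} contained $|K|+1$ members of $M(A)$, then these, together with $M(A')\setminus K$, would form an $(r+1)$-matching in $\ff$. Thus the system is admissible, and its density is $1-\mu(\ff)$. This proves one inequality.

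For the other, fix a non-empty admissible $r$-uniform system $\G$ on $[n]$ and a small $\varepsilon>0$. In three stages we construct an $(r+1)$-saturated family that omits at least a $\mu(\G)-(n+1)\varepsilon$ fraction of all sets.

\vskip0.3cm
\textbf{Stage 1. Sharing an element among all majorities.}

\begin{cla}\label{share}
There are a finite set $V$ and an intersecting family $\PP\subset2^V$ with $\mu(\PP)\ge\frac12-\varepsilon$ and the following property. Every $P\in\PP$ has a partition $P=P_1\sqcup\cdots\sqcup P_r$, with empty parts allowed, such that $\bigcup_{j\in J}P_j$ meets every member of $\PP$ whenever $|J|>r/2$.
\end{cla}

\begin{proof}
Let $v:=|V|$ tend to infinity, and put $k:=\lceil v^{3/5}\rceil$ and $R:=2^r$. Choose $2^k$ independent random sets $E_i$, each formed by sampling $k$ points of $V$ uniformly with replacement. Let $\PP$ consist of the sets $P$ such that
\begin{itemize}
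\item[(a)] $|P|>v/2$;
\item[(b)] $P$ meets every $E_i$;
\item[(c)] there are $R$ indices $i$ with $E_i\subset P$ such that no point lies in $E_i$ for three of these indices.
\end{itemize}
By (a), the family $\PP$ is intersecting.

Fix $P$ with $|P|\ge v/2+v^{9/20}$. By the central limit theorem, such sets have density $1/2-o(1)$. The probability that (b) fails is at most
$$2^k\big(1-|P|/v\big)^k\le\big(1-2v^{-11/20}\big)^k\le\exp(-2v^{1/20})=o(1).$$
The number of indices $i$ with $E_i\subset P$ is binomial, with mean at least $(1+2v^{-11/20})^k\to\infty$. So it is at least $R$ with probability $1-o(1)$. Condition on the set of these indices, and take the first $R$ of them. The corresponding samples are independent and uniform in $P$. Three of them share a point with probability at most
$${R\choose3}|P|\Big(\frac k{|P|}\Big)^3\le\frac{4R^3k^3}{v^2}=o(1).$$
All these estimates are uniform in $P$. Hence the expectation of $\mu(\PP)$ is at least $1/2-o(1)$, and we may fix $v$ and the sets $E_i$ so that $\mu(\PP)\ge1/2-\varepsilon$.

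Now let $P\in\PP$. Assign to each $J\subset[r]$ with $|J|>r/2$ its own index from (c), and denote the corresponding set by $E_J$. Each point of $P$ lies in at most two of the $E_J$. If it lies in $E_J$ and $E_{J'}$, put it in $P_j$ for some $j\in J\cap J'$; this intersection is non-empty since $|J|,|J'|>r/2$. If it lies only in $E_J$, put it in $P_j$ for some $j\in J$. Distribute the remaining points arbitrarily. Then $\bigcup_{j\in J}P_j$ contains $E_J$, which meets every member of $\PP$ by (b).
\end{proof}

We fix such a partition for each $P\in\PP$.

\vskip0.3cm
\textbf{Stage 2. Excluding large matchings with two sources.}

Replace each $x\in[n]$ by a copy $V_x$ of $V$, carrying a copy of $\PP$. For $Y\subset\bigsqcup_xV_x$, put
$$A(Y):=\{x\in[n]:Y\cap V_x\in\PP\}.$$
Call $Y$ a \textit{source} if $A(Y)\in\G$. If $Y$ is uniformly random, then the elements of $[n]$ lie in $A(Y)$ independently, each with probability $\mu(\PP)\in[\frac12-\varepsilon,\frac12]$. Thus $A(Y)$ can be coupled with a uniform subset of $[n]$ so that the two differ with probability at most $n\varepsilon$. It follows that the sources have density at least $\mu(\G)-n\varepsilon$.

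Let $Y$ be a source, and write $A=A(Y)$ and $M(A)=\{e_1,\ldots,e_r\}$. Let $U$ be the set of elements of $A$ not covered by $M(A)$. Define
$$Y_j:=\bigcup_{x\in e_j}(Y\cap V_x)\ \cup\ \bigcup_{x\in U}(Y\cap V_x)_j\qquad\text{for }j\in[r],$$
where $(Y\cap V_x)_j$ is the $j$-th part of the partition from Claim~\ref{share}. The sets $Y_1,\ldots,Y_r$ are non-empty and pairwise disjoint subsets of $Y$. For $I\subset[r]$, put $Y_I:=\bigcup_{i\in I}Y_i$.

\begin{cla}\label{two}
If $Y,Y'$ are sources and $|I|+|J|>r$, then $Y_I\cap Y'_J\ne\emptyset$.
\end{cla}

\begin{proof}
By symmetry, we may assume that $|J|>r/2$. Use the notation above for $Y$, and write $A'=A(Y')$ and $M(A')=\{e'_1,\ldots,e'_r\}$. Apply \eqref{adm} with $K:=\{e'_j:j\notin J\}$. Since $|K|=r-|J|<|I|$, some $e_i$ with $i\in I$ has an element $x$ that lies in $A'$ but in no member of $K$. The set $Y_I$ then contains $Y\cap V_x$, which belongs to $\PP$.

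If $x\in e'_j$ for some $j$, then $j\in J$, and $Y'_J$ contains $Y'\cap V_x\in\PP$. We are done because $\PP$ is intersecting. Otherwise $x$ is not covered by $M(A')$. Then $Y'_J$ contains $\bigcup_{j\in J}(Y'\cap V_x)_j$, which meets $Y\cap V_x$ by Claim~\ref{share}.
\end{proof}

\textbf{Stage 3. Excluding matchings with three sources.}

A \textit{label} is a pair $(Y,j)$, where $Y$ is a source and $j\in[r]$. For each set $\tau$ of three labels with three distinct sources, add to the ground set a new block $Z_\tau$ of size $z$. A \textit{set with label $(Y,j)$} is any set of the form
$$Y_j\cup\bigcup_{\tau\ni(Y,j)}T_\tau,\qquad\text{where }T_\tau\subset Z_\tau\text{ and }|T_\tau|>z/3.$$
Let $\mathcal H$ be the family of all sets that have a label.

We claim that $\nu(\mathcal H)\le r$. Suppose that $\mathcal H$ has $r+1$ pairwise disjoint members, and choose a label for each. These labels are distinct, since each $Y_j$ is non-empty. No three of them have distinct sources, since no block $Z_\tau$ contains three disjoint sets of size greater than $z/3$. A single source has only $r$ labels. So the labels are $(Y,i)$ for $i\in I$ and $(Y',j)$ for $j\in J$, where $|I|+|J|=r+1$. This contradicts Claim~\ref{two}.

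Call a subset $W$ of the enlarged ground set \textit{good} if $Y:=W\cap\bigsqcup_xV_x$ is a source and $|W\cap Z_\tau|>z/3$ for all $\tau$. The number of blocks $Z_\tau$ does not depend on $z$. By the law of large numbers, the good sets have density at least $\mu(\G)-(n+1)\varepsilon$ for large $z$. A good set $W$ contains the following $r$ members of $\mathcal H$:
$$Y_j\cup\bigcup_{\tau\ni(Y,j)}(W\cap Z_\tau),\qquad j\in[r].$$
They are pairwise disjoint, because each $\tau$ has at most one label with source $Y$.

Finally, extend $\mathcal H$ to a maximal family $\ff$ with $\nu(\ff)\le r$. This family is $(r+1)$-saturated, and it omits the complement of every good set. Hence $\sigma_r\ge\mu(\G)-(n+1)\varepsilon$. Letting $\varepsilon\to0$ completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
(i) Let $\ff$ be $3$-semisaturated, and put $\G:=\{A:A^c\notin\ff\}$. Since $\ff$ is an up-set, each $A\in\G$ has a partition $M(A)$ into two members of $\ff$. Also, every member of $\ff$ meets every member of $\G$, which gives \eqref{adm} for $K=\emptyset$.

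If $M(A')=\{e'_1,e'_2\}$ and $K=\{e'_1\}$, then the set in \eqref{adm} is the complement of $e'_2$. It cannot contain both members of $M(A)$, since $e'_2$ meets $A$. The case $|K|=2$ is trivial. So the system is admissible, and Theorem~\ref{thm2} gives $1-\mu(\ff)\le\sigma_2$.

\vskip0.2cm
(ii) If \eqref{kraft} always holds, then every admissible $r$-uniform system has density at most $x^{-r}$. Thus $\sigma_r\le x^{-r}$ by Theorem~\ref{thm2}.

Conversely, suppose that an admissible system on $[n]$ has
$$\Phi:=2^{-n}\sum_{A\in\G}x^{|M(A)|}>1.$$
Take $N$ copies of it on disjoint ground sets. Consider all sets $A_1\sqcup\cdots\sqcup A_N$, where $A_i$ belongs to the $i$-th copy, with the matchings $M(A_1)\sqcup\cdots\sqcup M(A_N)$. Summing \eqref{adm} over the copies shows that this system is admissible. Let $d_r$ be the density of its members whose matching has size $r$. Then
$$\sum_{r=0}^{nN}d_rx^r=\Phi^N,$$
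which exceeds $nN+1$ for large $N$. Hence $d_r>x^{-r}$ for some $r$, and necessarily $r\ge1$. The members counted by $d_r$ form an admissible $r$-uniform system, so $\sigma_r>x^{-r}$ by Theorem~\ref{thm2}. \qed

\vskip0.3cm
In these terms one can see why the pentagon does not disprove the conjecture. Its vertex covers, equipped with maximum matchings, give $\sum_A2^{|M(A)|}=6\cdot4+5\cdot2=34>2^5$, and \eqref{adm} holds for $K=\emptyset$. However, it fails for $A'=\{1,2,4\}$, $K=\{\{1,2\}\}$ and $M(A)=\{\{5,1\},\{2,3\}\}$. Giving the five three-element covers the empty matching makes the system admissible, but lowers the sum to $29$.

\begin{thebibliography}{99}
\bibitem{B} B. Bollob\'as, \textit{On generalized graphs}, Acta Math. Acad. Sci. Hungar. 16 (1965), 447--452.
\bibitem{BLST} M. Buci\'c, S. Letzter, B. Sudakov, T. Tran, \textit{Minimum saturated families of sets}, Bull. London Math. Soc. 50 (2018), 725--732.
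\bibitem{CKSW} C. Chi, A. Kupavskii, G. Sokolov, Y. Wang, \textit{Solution of the Erd\H os--Kleitman matching problem for large matchings}, arXiv:2612.09792.
\bibitem{EK} P. Erd\H os, D.J. Kleitman, \textit{Extremal problems among subsets of a set}, Discrete Math. 8 (1974), 281--294.
\bibitem{FK} P. Frankl, A. Kupavskii, \textit{Families of sets with no matchings of sizes 3 and 4}, European J. Combin. 75 (2019), 123--135.
\bibitem{GWX} G. Ge, J. Wang, Z. Xu, \textit{Improvement on the Erd\H os--Kleitman conjecture via the KKL theorem}, arXiv:2603.18948.
\bibitem{IKK} E. Iarovikova, M. Koshelev, A. Kupavskii, F. Noskov, Y. Shubin, G. Sokolov, N. Terekhov, A. Tian, \textit{The Erd\H os matching conjecture for large $n$}, arXiv:2612.23446.
\bibitem{Kl} D.J. Kleitman, \textit{Maximal number of subsets of a finite set no $k$ of which are pairwise disjoint}, J. Combin. Theory 5 (1968), 157--163.
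\bibitem{Ling} Z. Ling, \textit{On the Erd\H os matching conjecture and its rainbow version}, arXiv:2612.27190.
\bibitem{T1} M. Talagrand, \textit{Some remarks on the Berg--Kesten inequality}, in: Probability in Banach Spaces 9, Birkh\"auser, 1994, 293--297.
\bibitem{T2} M. Talagrand, \textit{How much are increasing sets positively correlated?}, Combinatorica 16 (1996), 243--258.
\end{thebibliography}

\end{document}
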